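\documentclass[a4paper, 11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Cc}{\mathcal C}

\title[Capillary waves connecting to static unduloids: a short proof]{A short proof that axisymmetric capillary water waves connect to static unduloids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider steady periodic waves on an axisymmetric fluid jet with surface tension, vorticity and swirl. Otsetova, Wahlén and Weber showed that, under a spectral condition, a global continuum of such waves passes through every static configuration bounded by an unduloid. Their proof rests on a monotonicity property of complete elliptic integrals. We give a short and complete proof of their theorem in which neither elliptic integrals nor families of unduloids appear. The key is an explicit even, non-periodic solution of the linearised mean curvature equation, which is verified by differentiating twice.
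\end{abstract}
\maketitle

\section{Introduction}
This paper concerns periodic travelling waves on a jet of ideal fluid held together by surface tension. The flow is axisymmetric, and in cylindrical coordinates $(r,\vartheta,z)$ the fluid occupies the region $r<\eta(z)$. Computations by Vanden-Broeck, Miloh and Spivack \cite{VMS} indicated that branches of such waves can end at a configuration in which the fluid is at rest and the surface is not a cylinder. Otsetova, Wahlén and Weber \cite{OWW} gave this a rigorous basis by continuing globally from the static configuration. Our aim is a simpler proof of their theorem.

In terms of the Stokes stream function $\Psi$, the governing equations are (see \cite{EWW})
\begin{subequations}\label{eq:problem}
\begin{align}
	\Delta^*\Psi&=-r^2\gamma(\Psi)-(FF')(\Psi)&&\text{for }0<r<\eta(z),\label{eq:problem_PDE}\\
	\frac{\Psi_r^2+\Psi_z^2+F(\Psi)^2}{2r^2}-\sigma\kappa[\eta]&=Q&&\text{for }r=\eta(z),\\
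	\Psi&=m&&\text{for }r=\eta(z),\\
	\Psi&=0&&\text{for }r=0,
\end{align}
\end{subequations}
where $\Delta^*\coloneqq\partial_r^2-r^{-1}\partial_r+\partial_z^2$. The numbers $\sigma>0$, $Q$ and $m$ are the coefficient of surface tension, the Bernoulli constant and the flux constant, and
\[\kappa[\eta]\coloneqq\frac{\eta_{zz}}{(1+\eta_z^2)^{3/2}}-\frac{1}{\eta\sqrt{1+\eta_z^2}}\]
is the mean curvature. The swirl is $F(\Psi)$, and the angular component of the vorticity is $\omega^\vartheta=-r\gamma(\Psi)-(FF')(\Psi)/r$. As in \cite{OWW}, the given functions $\gamma$ and $F$ are assumed throughout to satisfy
\begin{equation}\label{ass:gammaF}
	\gamma\in C^{1,1}_{\mathrm{loc}}(\R),\quad F\in C^{2,1}_{\mathrm{loc}}(\R),\quad\gamma',(FF')'\in L^\infty(\R),\quad\gamma(0)=F(0)=0.
\end{equation}
Then $\Psi\equiv0$ solves \eqref{eq:problem}, with $m=0$, whenever $\kappa[\eta]\equiv-Q/\sigma$. The non-constant periodic solutions of this last equation describe Delaunay's \textit{unduloids} \cite{Delaunay}.

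The main obstacle to applying the implicit function theorem at an unduloid is to show that the linearisation of $\kappa$ is injective on even periodic functions. In \cite{OWW}, the unduloids are described by elliptic integrals and reparametrised by size and shape. The mean curvature is shown to be monotone in the shape by expanding complete elliptic integrals in power series, and the derivatives of the profile with respect to the two parameters are then combined into a non-periodic solution of the linearised equation. The injectivity is also familiar in geometry. There one differentiates the unduloid with respect to its neck size \cite{MP} and uses that the derivative of the period does not vanish; see Jleli and Pacard \cite[Section 2]{JP}, and \cite{AdPM} for a recent proof of this property of the period. A related criterion is used by Koiso and Miyamoto \cite{KM}. Each of these arguments needs a family of unduloids and a monotonicity statement about that family.

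We need neither. If $\theta=\arctan\eta_z$ is the inclination of a profile with constant mean curvature $\kappa_0$, then
\[\cos\theta+\kappa_0\eta-\tan\theta\int_0^z\frac{\sin^2\theta}{\eta\cos\theta}\,dz'\]
solves the linearised equation. It is even, and it is not periodic because the integrand has a sign. Up to a factor this is the classical solution obtained by varying the neck size (see Remark \ref{rem:origin}). Our point is that in this form it can be checked directly in a few lines.

The paper is organised as follows. Section \ref{sec:unduloids} contains this check, which replaces Section 2 and Lemma 4.3 of \cite{OWW}. In Section \ref{sec:reformulation} we turn \eqref{eq:problem} into a fixed point equation. The unknowns and the general scheme are those of Erhardt, Wahlén and Weber \cite{EWW} and of \cite{OWW}, with two changes. We work with $\log\eta$, so that the fixed point map is defined on a whole Banach space. We also define the map on a larger space than the one it takes values in, so that its compactness needs no estimates. In Section \ref{sec:main} we state and prove the result, Theorem \ref{thm:main}, including the a priori bound which \cite{OWW} quotes from \cite{EWW}. Apart from textbook analysis, we use only the solvability of the linear Dirichlet problem and the abstract global implicit function theorem.

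\section{Unduloids}\label{sec:unduloids}
Fix a period $P>0$ and an \textit{unduloid profile} $\bar\eta$, by which we mean a smooth, positive, even, $P$-periodic and non-constant function with constant mean curvature $\kappa[\bar\eta]=\kappa_0$. Each profile $\eta^{b_0,k_0}$, $b_0>0$, $k_0\in(0,1)$, of \cite{OWW} is such a function, with $P=2\pi b_0$.

With $\theta=\arctan\eta_z$ we have $\kappa[\eta]=(\sin\theta)_z-\eta^{-1}\cos\theta$, and a variation $v$ of $\eta$ induces the variation $v_z\cos^2\theta$ of $\theta$. The linearisation of $\kappa$ at $\bar\eta$ is therefore given by
\begin{equation}\label{eq:J}
	Jv\coloneqq\bar\eta\,\kappa'[\bar\eta]v=\left(\bar\eta\cos^3\theta\;v_z\right)_z+\frac{\cos\theta}{\bar\eta}\,v,
\end{equation}
where from now on $\theta=\arctan\bar\eta_z$.

\begin{lemma}\label{lma:key}
	If $v\in C^2(\R)$ is even and $P$-periodic and $Jv=0$, then $v=0$.
\end{lemma}
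\begin{proof}
	Put
	\[g\coloneqq\cos\theta+\kappa_0\bar\eta,\qquad I(z)\coloneqq\int_0^z\frac{\sin^2\theta}{\bar\eta\cos\theta}\,dz',\qquad w\coloneqq g-I\tan\theta.\]
	The equation $\kappa[\bar\eta]=\kappa_0$ and the identity $g_z=(\kappa_0-(\sin\theta)_z)\tan\theta$ give
	\begin{equation}\label{eq:rotation}
		\bar\eta\,\theta_z\cos\theta=g,\qquad\bar\eta\,g_z=-\sin\theta.
	\end{equation}
	Using \eqref{eq:rotation} we differentiate twice:
	\begin{align*}
		\bar\eta\cos^3\theta\;w_z&=-\sin\theta\cos^3\theta-\sin^3\theta\cos\theta-gI=-\sin\theta\cos\theta-gI,\\
		\bar\eta\left(\bar\eta\cos^3\theta\;w_z\right)_z&=-g\,\frac{\cos^2\theta-\sin^2\theta}{\cos\theta}+I\sin\theta-g\,\frac{\sin^2\theta}{\cos\theta}=-w\cos\theta.
	\end{align*}
	Thus $Jw=0$. As $\theta$ and $I$ are odd, $w$ is even. It is not $P$-periodic, since
	\[w(z+P)-w(z)=-I(P)\,\bar\eta_z(z)\]
	with $\bar\eta_z\not\equiv0$ and hence $I(P)>0$. An even solution of $Jv=0$ has $v_z(0)=0$, so the even solutions form a space of dimension at most one. Hence $v$ is a multiple of $w$, and periodicity forces $v=0$.
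\end{proof}

\section{Reformulation as a fixed point problem}\label{sec:reformulation}
We fix the Bernoulli constant $Q=-\sigma\kappa_0$ and a Hölder exponent $\alpha\in(0,1)$.

\subsection{Five dimensions and flattening}
Following Ni \cite{Ni}, we write $\Psi=r^2\psi$ and regard $r$ as the radial variable in $\R^4$. Then $\Delta^*\Psi=r^2\Delta\psi$, where $\Delta$ is the Laplacian of $\R^5$, and \eqref{eq:problem_PDE} becomes $-\Delta\psi=f(r^2,\psi)$ with
\[f(\rho,t)\coloneqq\gamma(\rho t)+\frac{(FF')(\rho t)}{\rho}=\gamma(\rho t)+tF'(\rho t)\int_0^1F'(\tau\rho t)\,d\tau.\]
By \eqref{ass:gammaF} and the last expression,
\begin{equation}\label{eq:f}
	f\in C^1(\R^2),\qquad f(\rho,0)=0,\qquad f_t(\rho,t)=\rho\gamma'(\rho t)+(FF')'(\rho t).
\end{equation}

Let $D\coloneqq\{y\in\R^4:|y|<1\}\times\R/P\Z$ and $s=|y|$. All spaces of functions on $\R$ or $D$ below consist of functions which are even and $P$-periodic in $z$ and radial in $y$. We identify functions on $D$ with functions of $(s,z)$, which does not affect their $C^{0,\alpha}$-norms. For $\eta>0$ we set $u(s,z)\coloneqq\psi(s\eta(z),z)$. This transforms $\Delta$ into
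\[L^\eta\coloneqq\eta^{-2}\Delta_y+\left(\partial_z-\eta^{-1}\eta_z\,y\cdot\nabla_y\right)^2.\]
On the surface we have $\Psi_z=-\eta_z\Psi_r$ and $\Psi_r=r(u_s+2u)$. Hence \eqref{eq:problem} becomes
\begin{subequations}\label{eq:flat}
\begin{gather}
	-L^\eta u=f(s^2\eta^2,u)\text{ in }D,\qquad u=m\eta^{-2}\text{ on }s=1,\label{eq:flat_PDE}\\
	\kappa[\eta]=\kappa_0+B(m,\eta,u),
\end{gather}
\end{subequations}
where
\[B(m,\eta,u)\coloneqq\frac{1}{2\sigma}\left((1+\eta_z^2)(u_s+2u)^2\big|_{s=1}+\frac{F(m)^2}{\eta^2}\right).\]

For positive $\eta\in C^2(\R)$ the operator $L^\eta$ is uniformly elliptic, with continuous coefficients and no zeroth order term. Moreover, $\overline D$ is diffeomorphic to the closure of a smooth bounded domain in $\R^5$. By \cite[Theorems 9.15 and 6.14]{GT}, for $h\in L^p(D)$, $1<p<\infty$, the equation $-L^\eta u=h$ has a unique solution $K^\eta h\in W^{2,p}(D)$ vanishing on $s=1$, and $K^\eta h$ is of class $C^{2,\alpha}$ if $\eta\in C^{2,\alpha}$ and $h\in C^{0,\alpha}$. (By uniqueness, $K^\eta h$ inherits the symmetries of $h$.) Since inversion of operators is smooth, $K^\eta\colon L^p(D)\to W^{2,p}(D)$ depends smoothly on positive $\eta\in C^2(\R)$.

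\subsection{Laminar flows}
In \cite{OWW} the continuation parameter $\lambda$ enters through the $z$-independent solution $\psi^{\lambda,d}(s)$ in a cylinder of radius $d>0$, which is defined by
\[\psi_{ss}+\frac3s\psi_s=-d^2f(d^2s^2,\psi)\text{ on }(0,1],\qquad\psi(0)=\lambda,\qquad\psi_s(0)=0.\]
Equivalently,
\[\psi=\lambda-d^2H\big(f(d^2s^2,\psi)\big),\qquad(Hh)(s)\coloneqq\int_0^st^{-3}\int_0^t\tau^3h(\tau)\,d\tau\,dt.\]
The operator $H\colon C^0([0,1])\to C^1([0,1])$ is bounded, and $|Hh(s)|\le\int_0^s|h|$. For bounded $d$, the derivative $f_t(d^2s^2,t)$ is bounded by \eqref{ass:gammaF} and \eqref{eq:f}. The right-hand side of the integral equation is therefore a uniform contraction in the norm $\sup_se^{-Ms}|\psi(s)|$ if $M$ is large. The contraction principle with parameters gives a unique solution and shows that
\begin{equation}\label{eq:laminar}
	\R\times(0,\infty)\ni(\lambda,d)\mapsto\psi^{\lambda,d}\in C^1([0,1])\text{ is of class }C^1,\qquad\psi^{0,d}=0.
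\end{equation}

\subsection{The solution set and the fixed point map}
Let
\[X\coloneqq\{(\eta,\phi)\in C^{2,\alpha}(\R)\times C^{0,\alpha}(\overline D):\phi=0\text{ on }s=1\},\]
and let $Y$ be the corresponding subspace of $C^2(\R)\times C^0(\overline D)$. The embedding $X\subset Y$ is compact. To $(\lambda,\eta,\phi)\in\R\times Y$ with $\eta>0$ we associate
\[d\coloneqq\frac1P\int_0^P\eta\,dz,\qquad m\coloneqq d^2\psi^{\lambda,d}(1),\qquad\ell\coloneqq\frac{d^2}{\eta^2}\psi^{\lambda,d},\qquad u\coloneqq\phi+\ell.\]
The \textit{solution set} is
\[\Sigma\coloneqq\{(\lambda,\eta,\phi)\in\R\times X:\eta>0,\ u\in C^{2,\alpha}(\overline D),\text{ and \eqref{eq:flat} holds}\}.\]
This is the set which appears in \cite{OWW} as the zero set of the operator $\mathcal F$. It contains the static solution $p_0\coloneqq(0,\bar\eta,0)$.

For $(\lambda,\zeta,\phi)\in\R\times Y$ we now put $\eta=e^\zeta$ and
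\begin{equation}\label{eq:U}
	U\coloneqq m\eta^{-2}+K^\eta\left(f(s^2\eta^2,u)+m(\eta^{-2})_{zz}\right),
\end{equation}
so that $-L^\eta U=f(s^2\eta^2,u)$ in $D$ and $U=m\eta^{-2}$ on $s=1$. We define $\Nn=(\Nn^1,\Nn^2)$ by
\begin{align*}
	\Nn^1(\lambda,\zeta,\phi)&\coloneqq(1-\partial_z^2)^{-1}\left(\zeta-\eta^{-2}-\eta^{-1}(1+\eta_z^2)^{3/2}\big(\kappa_0+B(m,\eta,U)\big)\right),\\
	\Nn^2(\lambda,\zeta,\phi)&\coloneqq U-\ell.
\end{align*}
Since $\eta^{-1}(1+\eta_z^2)^{3/2}\kappa[\eta]=\zeta_{zz}-\eta^{-2}$, we have
\begin{equation}\label{eq:residual}
\begin{aligned}
	(1-\partial_z^2)(\zeta-\Nn^1)&=\eta^{-1}(1+\eta_z^2)^{3/2}\big(\kappa_0+B(m,\eta,U)-\kappa[\eta]\big),\\
	\phi-\Nn^2&=u-U.
\end{aligned}
\end{equation}

\begin{lemma}\label{lma:N}
	The map $\Nn\colon\R\times Y\to X$ is of class $C^1$. In particular, its restriction to $\R\times X$ and the derivatives of this restriction are compact. Moreover, $(\zeta,\phi)=\Nn(\lambda,\zeta,\phi)$ if and only if $(\lambda,e^\zeta,\phi)\in\Sigma$.
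\end{lemma}
\begin{proof}
	Each of the following is a $C^1$-function of $(\lambda,\zeta,\phi)\in\R\times Y$ with values in the indicated space:
	\begin{itemize}
		\item $m\in\R$ and $\ell\in C^{0,\alpha}(\overline D)$, by \eqref{eq:laminar};
		\item $f(s^2\eta^2,u)\in C^0(\overline D)$, by \eqref{eq:f};
		\item $U\in W^{2,q}(D)\subset C^{1,\alpha}(\overline D)$, where $q=5/(1-\alpha)$, by the smoothness of $\eta\mapsto K^\eta$;
		\item the argument of $(1-\partial_z^2)^{-1}$ in $\Nn^1$, in the Banach algebra $C^{0,\alpha}(\R)$, because it involves only $m$, $\zeta$, $\zeta_z$ and the traces of $U$ and $U_s$.
	\end{itemize}
	As $U=\ell$ on $s=1$, this proves the first claim. The second follows from the compactness of $X\subset Y$.

	At a fixed point we have $\eta\in C^{2,\alpha}$ and $u=U\in C^{1,\alpha}$. The argument of $K^\eta$ in \eqref{eq:U} is then in $C^{0,\alpha}$, so $u\in C^{2,\alpha}$, and \eqref{eq:flat} follows from \eqref{eq:residual}. Conversely, on $\Sigma$ we have $u=U$ by \eqref{eq:flat_PDE} and uniqueness, so both right-hand sides in \eqref{eq:residual} vanish.
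\end{proof}

\section{The global continuum}\label{sec:main}
We can now state the result of Otsetova, Wahlén and Weber.
\begin{theorem}[{\cite[Theorem 4.1]{OWW}}]\label{thm:main}
	Let $\bar\eta$ be an unduloid profile. Suppose that \eqref{ass:gammaF} holds and that
	\begin{equation}\label{ass:spectral}
		\Delta^*+r^2\gamma'(0)+F'(0)^2\text{ has trivial Dirichlet kernel on }\{0<r<\bar\eta(z)\}.
	\end{equation}
	\begin{enumerate}[label=(\alph*)]
		\item There are $\delta>0$ and a neighbourhood $V$ of $(\bar\eta,0)$ in $X$ such that, whenever $|\lambda|<\delta$, exactly one $\nu(\lambda)\in V$ satisfies $(\lambda,\nu(\lambda))\in\Sigma$. The curve $\nu$ is of class $C^1$, and $\nu(0)=(\bar\eta,0)$.
		\item The connected component $\Cc$ of $\Sigma$ containing this curve has at least one of the following properties.
		\begin{enumerate}[label=(\roman*)]
			\item $\Cc=\{p_0\}\cup\Cc^+\cup\Cc^-$, where $\Cc^+\cap\Cc^-=\emptyset$, and on each of $\Cc^+$ and $\Cc^-$ at least one of the quantities
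			\begin{equation}\label{eq:quantities}
				|\lambda|,\qquad\|\eta\|_{C^{2,\alpha}(\R)},\qquad\|r^{-(2\alpha+1)/5}\omega^\vartheta\|_{L^{5/(2-\alpha)}(\tilde\Omega_\eta)}
			\end{equation}
			is unbounded. Here $\tilde\Omega_\eta\subset\R^3$ is one period of the fluid domain.
			\item $\Cc\setminus\{p_0\}$ is connected.
			\item $\inf_{(\lambda,\eta,\phi)\in\Cc}\min_\R\eta=0$.
		\end{enumerate}
	\end{enumerate}
\end{theorem}
Assumption \eqref{ass:spectral} is needed only for even, $P$-periodic functions $\Psi=r^2\psi$ with $\psi$ of class $C^{2,\alpha}$ on the closed five-dimensional domain. By the maximum principle it holds, for instance, for irrotational flow without swirl.

For part (b) we use the global implicit function theorem in the following form.
\begin{theorem}[{\cite[Theorem II.6.1]{Kielhoefer}}]\label{thm:GIFT}
	Let $X$ be a real Banach space, and let $\Nn\colon\R\times X\to X$ be of class $C^1$ and map bounded sets to relatively compact sets. Suppose that $x_0=\Nn(0,x_0)$ and that $\mathrm{Id}-\Nn_x(0,x_0)$ is invertible. Let $\mathcal K$ be the component of $\{(\lambda,x):x=\Nn(\lambda,x)\}$ containing $(0,x_0)$. Then $\mathcal K\setminus\{(0,x_0)\}$ is either connected or the union of two disjoint unbounded sets, which continue the two halves of the local solution curve.
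\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
	Write $x=(\zeta,\phi)$ and $x_0=(\log\bar\eta,0)$. The map $(\zeta,\phi)\mapsto(e^\zeta,\phi)$ is a diffeomorphism of $X$ onto its open subset $\{\eta>0\}$. By Lemma \ref{lma:N} it identifies the solutions of $x=\Nn(\lambda,x)$ with $\Sigma$.

	(a) By the implicit function theorem it suffices to show that $\mathrm{Id}-\Nn_x(0,x_0)$ is invertible. Since $\Nn_x(0,x_0)$ is compact, injectivity is enough. For $\lambda=0$ we have $m=0$, $\ell=0$ and $U=K^\eta f(s^2\eta^2,\phi)$. So $U$ vanishes when $\phi=0$, whatever $\eta$ is. Consequently $B(0,\eta,U)$, which is quadratic in $U$, vanishes at $x_0$ together with its derivative. Differentiating \eqref{eq:residual} and using \eqref{eq:J} and \eqref{eq:f}, we find that an element $(\dot\zeta,\dot\phi)$ of the kernel satisfies
	\[J(\bar\eta\dot\zeta)=0,\qquad\dot\phi=K^{\bar\eta}\Big(\big(s^2\bar\eta^2\gamma'(0)+F'(0)^2\big)\dot\phi\Big).\]
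	The first equation gives $\dot\zeta=0$ by Lemma \ref{lma:key}. The second shows that $\dot\phi\in C^{2,\alpha}(\overline D)$ and that $r^2\dot\phi(r/\bar\eta(z),z)$ lies in the kernel in \eqref{ass:spectral}. Hence $\dot\phi=0$.

	(b) Suppose that (ii) and (iii) fail. By Theorem \ref{thm:GIFT}, $\Cc\setminus\{p_0\}$ is the union of disjoint sets $\Cc^+$ and $\Cc^-$, on each of which $(\lambda,\zeta,\phi)$ is unbounded in $\R\times X$. Assume for a contradiction that the three quantities \eqref{eq:quantities} are bounded on one of them. We bound $\zeta$ and $\phi$ on this set, estimating $\phi$ as in \cite{EWW}.

	Since (iii) fails, $\eta$ is bounded away from zero. So $\zeta$ is bounded in $C^{2,\alpha}$, and $m$ and $\|\ell\|_{C^{0,\alpha}}$ are bounded by \eqref{eq:laminar}. Let $p=5/(2-\alpha)$, so that $p(2\alpha+1)/5=p-2$ and $W^{2,p}(D)\subset C^{0,\alpha}(\overline D)$. From $\omega^\vartheta=-rf(r^2,\psi)$ we get
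	\[\|r^{-(2\alpha+1)/5}\omega^\vartheta\|_{L^p(\tilde\Omega_\eta)}^p=2\pi\int_0^P\!\!\int_0^1|f(s^2\eta^2,u)|^p\,\eta^4s^3\,ds\,dz.\]
	Thus $f(s^2\eta^2,u)$ is bounded in $L^p(D)$. The operators $K^\eta\colon L^p(D)\to W^{2,p}(D)$ are uniformly bounded, because they depend continuously on $\zeta\in C^2(\R)$ and $\zeta$ stays in a compact subset of that space. By \eqref{eq:U}, $\phi=U-\ell$ is bounded in $C^{0,\alpha}(\overline D)$. This contradiction proves (i).
\end{proof}

We end with two comments, neither of which is used above.
\begin{remark}\label{rem:origin}
	The function $w$ in Lemma \ref{lma:key} arises as follows. In the variable $\tau=\int_0^z\bar\eta^{-1}\,dz'$, the system \eqref{eq:rotation} is a harmonic oscillator for $(g,\sin\theta)$. Hence $g=\varepsilon\cos\tau$ and $\sin\theta=\varepsilon\sin\tau$ for some $\varepsilon$ with $0<|\varepsilon|<1$, and
	\[-\kappa_0\bar\eta=\sqrt{1-\varepsilon^2\sin^2\tau}-\varepsilon\cos\tau,\qquad dz=\bar\eta\,d\tau.\]
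	Here $|\varepsilon|$ is the eccentricity of Delaunay's rolling ellipse. Differentiation at fixed $z$ and $\kappa_0$ gives $w=\kappa_0\varepsilon\,\partial_\varepsilon\bar\eta$. For a cylinder $w$ vanishes identically, in agreement with the degeneracy noted in \cite[Remark 4.4]{OWW}.
\end{remark}

\begin{remark}
	The laminar flows entered the proof only through \eqref{eq:laminar}. Theorem \ref{thm:main} therefore remains true if $\psi^{\lambda,d}$ is replaced by the constant $\lambda/d^2$. The parameter is then the flux constant $m$ itself, and every solution with $\lambda\ne0$ is evidently non-static.
\end{remark}

\end{document}
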